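\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fR}{\mathfrak R}
\newcommand{\sT}{\mathsf T}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Non-convex multi-species Hopfield models at high load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the limiting pressure of the multi-species Hopfield model with Boolean patterns when the number of patterns is proportional to the number of neurons. The result holds at every temperature and load, and for every symmetric matrix of couplings between the species, definite or not. The pressure is a supremum over the condensed patterns of a Parisi-type infimum, in which the other patterns appear through an explicit log-determinant functional. If the couplings between different species are non-negative, one condensed pattern suffices. If all couplings are non-negative, we also find the exact boundary of the paramagnetic phase. The Bidirectional Associative Memory (BAM) and the three-layer Restricted Boltzmann Machine (RBM) are special cases.
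\end{abstract}

\maketitle

\section{Introduction}

Many neural architectures consist of groups of units that interact more strongly with other groups than with their own. With Hebbian synapses, such a network is a hetero-associative memory: a cue given to one group recalls the matching patterns in the others. The basic example is Kosko's BAM \cite{Kosko}, a two-layer relative of the Hopfield model \cite{Hop,AGS}.

Agliari, Migliozzi and Tantari \cite{AMT} placed these networks in one family, the multi-species Hopfield model, whose energy is a possibly indefinite quadratic form of the Mattis magnetizations. They studied its pressure at low load and left the high-load regime open. The phase diagrams available in that regime for the BAM and its multi-layer versions \cite{KPS,BCDS,TAM} rest on the replica method or on an assumption of replica symmetry.

The mathematical picture changed in 2026. Non-convex Gaussian spin glasses were solved for centered Ising spins \cite{CIM}, then with external fields \cite{BM} and for vector spins \cite{CHI}. The Ising perceptron with Gaussian patterns was solved for bounded or Lipschitz potentials \cite{OAI,FS}; see also \cite{CM26}. For the standard Hopfield model, a formula for Gaussian patterns was announced in \cite{CCM}, and existence of the limit for Boolean patterns was proved in \cite{BD}. The work closest to ours is that of Ali, Boursier, Chen, Ho, Issa and Mourrat \cite{ABC}, who identified this limit. Their proof starts from a Hubbard--Stratonovich transformation. For an indefinite form this transformation produces complex weights, so it does not reach the non-convex models of \cite{AMT}.

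Here we solve the multi-species model for an arbitrary symmetric coupling matrix. We do not linearize the energy. We truncate the energy carried by each pattern and treat the result as a multi-species perceptron with constrained magnetizations. The patterns that exceed the truncation may be extensively many, and their magnetizations must be kept fixed because the energy is not convex in them. We show that this constraint can be replaced by boundedly many constraints on block magnetizations, with errors that are uniform in the truncation.

Several ideas are borrowed. For the truncated model we combine the contact-point argument of Mourrat \cite{Mou}, a cavity computation in the manner of \cite{ASS,CM}, and concavity of the one-neuron functional. This is the strategy of \cite{CIM}, and the resulting formula has the shape found for perceptrons in \cite{OAI,CM26}. The concavity we need, and the idea of fixing magnetizations to obtain it, are due to Boursier and Mourrat \cite{BM}. Retaining some Boolean patterns and making the others Gaussian is the idea behind \cite{BD,ABC}.

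Sec.~\ref{sec:review} recalls the tools from the one-species theory. Sec.~\ref{sec:model} defines the model and states the results, and Sec.~\ref{sec:special} applies them to the BAM and the RBM. Sec.~\ref{sec:solution} contains the proofs and Sec.~\ref{sec:concl} some open questions. Three lemmas are proved in the appendices.

\section{A brief review of the Hopfield model at high load}\label{sec:review}

The standard model has $N$ neurons $\s_i=\pm1$, $P$ patterns with independent uniform entries $\xi_i^\mu=\pm1$, and energy $-\frac1{2N}\sum_\mu(\sum_i\xi_i^\mu\s_i)^2$. Let $P/N\to\lambda>0$. For $\beta(1+\sqrt\lambda)<1$ the pressure tends to $\ln2-\frac\lambda2\ln(1-\beta)$ \cite{Tal98}. In general its limit is a variational formula involving one condensed pattern and a functional order parameter \cite{ABC}. We recall the objects from which such formulas are built.

Let $\cQ$ be the set of bounded, non-decreasing, right-continuous paths $q:[0,1)\to[0,\infty)$. We write $q(1)=q(1^-)$ and $(q,p)=\int_0^1qp\,dt$. Let $\fR$ be the Ruelle probability cascade whose overlap $\gamma\wedge\gamma'$ is uniform on $[0,1]$; see \cite[Sec.~4]{CM}. For $q\in\cQ^d$, let $W^q(\gamma)\in\R^d$ have independent centered Gaussian coordinates with covariances $q_i(\gamma\wedge\gamma')$.

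Suppose that $q$ is a step path, equal to $q^j$ on $[\zeta_j,\zeta_{j+1})$, where $0=\zeta_0<\dots<\zeta_{k+1}=1$. If $\phi$ is continuous and $-C(1+|z|^2)\le\phi(z)\le C(1+|z|)$, then \cite[Thm.~2.9]{PanBook}
\begin{equation}\label{rec}
\E\ln\int e^{\phi(y+W^q)}d\fR=\cT_{\zeta_0,q^0}\cT_{\zeta_1,q^1-q^0}\cdots\cT_{\zeta_k,q^k-q^{k-1}}\phi(y),\qquad
\cT_{\zeta,v}\phi(y)=\frac1\zeta\ln\E e^{\zeta\phi(y+\sqrt v Z)}.
\end{equation}
Here $Z$ is a standard Gaussian vector, $\sqrt vZ$ is taken componentwise, and $\cT_{0,v}\phi(y)=\E\phi(y+\sqrt vZ)$.

The pressure of one neuron, at fixed field $y$ or at fixed magnetization $m\in[-1,1]$, is
\begin{equation}\label{ell}
\ell(q,y)=\E\ln\int2\cosh(y+W^q)\,d\fR-\frac{q(1)}2,\qquad \ell_m(q)=\inf_{y\in\R}\{\ell(q,y)-ym\}.
\end{equation}
Both are $\frac12$-Lipschitz in $q$ for the $L^1$ norm. The function $\ell_m(q)$ is even and continuous in $m$. By Jensen's inequality it is at most $\ell_m(0)$, the entropy of a $\pm1$ variable with mean $m$.

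\begin{thmA}[Boursier and Mourrat {\cite[Sec.~6]{BM}}; see also {\cite[Lemma~2.1]{ABC}}]
For every $m\in[-1,1]$, the map $q\mapsto\ell_m(q)$ is concave on $\cQ$.
\end{thmA}

In the notation of those papers, $\ell_m(q)=\ln2-g_m(q/2)$. This is the only result from 2026 on which our proofs rely. For a probability measure $\rho$ on $[-1,1]$ and a path $p\le1$, we define
\begin{equation}\label{S}
\cS_\rho(p)=\sup_{q\in\cQ}\Big\{\int\ell_m(q)\,\rho(dm)+\frac12(q,p)\Big\}\in[0,\infty],
\end{equation}
and we write $\cS_x$ when $\rho=\delta_x$.

\section{The multi-species Hopfield model}\label{sec:model}

Split the neurons into groups $I_1,\dots,I_\nu$ of sizes $N_a$, with $N_a/N\to\alpha_a>0$. The Mattis magnetizations are $m_a^\mu(\s)=N_a^{-1}\sum_{i\in I_a}\xi_i^\mu\s_i$. Let $K$ be any real symmetric $\nu\times\nu$ matrix, and let $h_a^\mu$ be external fields that vanish for $\mu>r_0$, where $r_0\ge1$ is fixed. We set
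\begin{equation}\label{H}
H_N(\s)=-\frac1{2N}\sum_{\mu=1}^P\sum_{a,b=1}^\nu K_{ab}N_aN_b\,m_a^\mu m_b^\mu-\sum_{\mu,a}N_ah_a^\mu m_a^\mu,\qquad
f_N=\frac1N\ln\sum_\s e^{-\beta H_N(\s)}.
\end{equation}
The model of \cite{AMT} has $K_{aa}=k_a\in(0,1)$ and $K_{ab}=1$ for $a\ne b$. We shall use the matrices
\[
J_{ab}=\alpha_a\alpha_bK_{ab},\qquad B_{ab}=\beta\sqrt{\alpha_a\alpha_b}\,K_{ab},\qquad \mathbf A=\operatorname{diag}(\alpha_1,\dots,\alpha_\nu).
\]

The condensed patterns are described by a \emph{profile} $M$. This is an integer $r\ge r_0$ together with functions $M_a:\{\pm1\}^r\to[-1,1]$. One should think of $M_a(\xi)$ as the mean activity of the neurons of species $a$ whose first $r$ pattern entries are $\xi$. Let $\langle\cdot\rangle_\xi$ be the uniform average, $\rho_a^M$ the law of $M_a(\xi)$, and $\widehat M_a^\mu=\langle\xi^\mu M_a(\xi)\rangle_\xi$. For an array $x=(x_a^\mu)$ we put
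\[
\cE(x)=\beta\sum_\mu\Big(\frac12x^\mu\cdot Jx^\mu+h^\mu\cdot\mathbf Ax^\mu\Big).
\]

The other patterns are described by overlap paths $p\in\cP=\{p\in\cQ^\nu:\ p_a\le1\text{ for all }a\}$. Put
\[
d_a=1-\int_0^1p_a,\qquad e_a(t)=tp_a(t)-\int_0^tp_a,\qquad D=\operatorname{diag}(d),\qquad \Lambda(d)=-\ln\det(I-DB).
\]
We call $d$, or $p$, \emph{admissible} if $D^{1/2}BD^{1/2}<I$. In that case every $d'$ with $0\le d'\le d$ is admissible. Since $0\le e_a(t)\le\min(t,d_a)$, for admissible $p$ the following integrand is well defined and bounded:
\begin{equation}\label{V}
V(p)=\frac12\Lambda(d)+\frac12\nabla\Lambda(d)\cdot(\one-d)-\frac12\int_0^1\frac{\Lambda(d-e(t))-\Lambda(d)+\nabla\Lambda(d)\cdot e(t)}{t^2}\,dt .
\end{equation}
Finally, for $\rho=(\rho_1,\dots,\rho_\nu)$ and $\lambda>0$ we set
\begin{equation}\label{F}
\cF(\rho)=\inf_{p\in\cP\text{ admissible}}\Big\{\sum_a\alpha_a\cS_{\rho_a}(p_a)+\lambda V(p)\Big\}.
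\end{equation}
For $\lambda=0$ we set $\cF(\rho)=\sum_a\alpha_a\int\ell_m(0)\rho_a(dm)$.

\begin{thm}\label{THM}
Let $P\to\infty$ and $P/N\to\lambda\in[0,\infty)$. For every $\beta>0$, every symmetric $K$ and every $h$ as above, $\E f_N$ converges, and $f_N$ converges almost surely, to
\begin{equation}\label{main}
f=\sup_M\big\{\cE(\widehat M)+\cF(\rho^M)\big\}.
\end{equation}
\end{thm}

As a check, take $\lambda=0$. At fixed $r$ the maximizers satisfy $M_a(\xi)=\tanh[\beta\,\xi\cdot(\mathbf A^{-1}J\widehat M+h)_a]$. Multiplying by $\xi$ and averaging gives the self-consistent equations of \cite[Theorem~1]{AMT}.

For the couplings considered in \cite{AMT}, the outer problem is $\nu$-dimensional.

\begin{cor}\label{cor1}
Suppose that $K_{ab}\ge0$ for $a\ne b$, that $r_0=1$, and that $h_a^1\ge0$ for all $a$. Then
\begin{equation}\label{onepat}
f=\max_{x\in[0,1]^\nu}\Big\{\frac\beta2x\cdot Jx+\beta h^1\cdot\mathbf Ax+\cF(\delta_{x_1},\dots,\delta_{x_\nu})\Big\}.
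\end{equation}
\end{cor}

For $\nu=1$, $K=1$ and $h=0$, this is another expression for the limit found in \cite{ABC}.

With frustrated couplings, one pattern is not enough. Take $\nu=3$, $\alpha_a=1/3$, $K_{ab}=\delta_{ab}-g$, $h=0$ and $\lambda=0$, so that
\[
\cE=\frac\beta{18}\Big[\sum_a|\widehat M_a|^2-g\Big|\sum_a\widehat M_a\Big|^2\Big].
\]
For $r=1$ the maximum of the bracket tends to $2$ as $g\to\infty$. The profile $M_1=\xi^1$, $M_{2,3}=\operatorname{sgn}(-\xi^1\pm(\xi^2+\xi^3))$ gives $5/2$. Since $0\le\cF\le\ln2$, it beats every profile with $r=1$ when $g$ and $\beta$ are large.

\begin{cor}\label{cor2}
Suppose that all entries of $K$ are non-negative, $h=0$, $\lambda>0$ and $B<I$. Let $\Gamma_{ab}=\big((B(I-B)^{-1})_{ab}\big)^2$. Then
\[
f\le f_{\rm par}:=\ln2-\frac\lambda2\ln\det(I-B),
\]
with equality if and only if $\mathbf A-\lambda\Gamma$ is positive semi-definite.
\end{cor}

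\section{Special cases}\label{sec:special}

In this section $\nu=2$ and $h=0$, and $\lambda_a=\lambda/\alpha_a>0$ is the load of layer $a$.

\subsection{The BAM model}
The energy is $-\sqrt{N_1N_2}\sum_\mu m_1^\mu m_2^\mu$. It corresponds to $K_{11}=K_{22}=0$ and $K_{12}=(\alpha_1\alpha_2)^{-1/2}$. The matrix $B$ has eigenvalues $\pm\beta$, and $\Lambda(d)=-\ln(1-\beta^2d_1d_2)$. At every temperature and load, Corollary~\ref{cor1} gives
\[
f=\max_{x\in[0,1]^2}\ \inf_{p:\ \beta^2d_1d_2<1}\Big\{\beta\sqrt{\alpha_1\alpha_2}\,x_1x_2+\alpha_1\cS_{x_1}(p_1)+\alpha_2\cS_{x_2}(p_2)+\lambda V(p)\Big\}.
\]
Replica symmetry, as studied in \cite{KPS,BCDS}, corresponds to constant paths, for which the integral in \eqref{V} vanishes. By Corollary~\ref{cor2}, for $\beta<1$ we have $f=\ln2-\frac\lambda2\ln(1-\beta^2)$ if and only if
\[
\beta^2(\lambda_1+\lambda_2)+\sqrt{\beta^4(\lambda_1-\lambda_2)^2+4\lambda_1\lambda_2}\le2(\beta^{-1}-\beta)^2 .
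\]
For layers of equal size, the critical temperature is therefore given by $T_c^2=1+\frac12\big(\lambda_1+\sqrt{\lambda_1^2+8\lambda_1}\big)$.

\subsection{Three-layer Restricted Boltzmann Machines}
Consider two Boolean layers coupled to a middle layer of $P$ Gaussian units. Integrating out the middle layer gives the energy $-\frac12\sum_\mu(\sqrt{N_1}m_1^\mu+\sqrt{N_2}m_2^\mu)^2$ \cite{AMT}. All entries of $B$ equal $\beta$, so \eqref{onepat} holds with $\Lambda(d)=-\ln(1-\beta d_1-\beta d_2)$. All entries of $\Gamma$ equal $\beta^2/(1-2\beta)^2$, so the paramagnetic phase ends at
\[
T_c=2+\sqrt{\lambda_1+\lambda_2}.
\]
The value $T_c=2$ found in \cite{AMT} is the zero-load limit of this expression.

\section{Solution of the multi-species Hopfield model}\label{sec:solution}

In this section $C$ and $c$ depend only on the parameters of the model, and $|\cdot|$ is the Euclidean norm. Put
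\[
X_a^\mu=\sqrt{N_a}\,m_a^\mu,\qquad u(z)=\tfrac12z\cdot Bz,\qquad u_L=\min(u,L)\quad(L\ge1).
\]
The operator norm $\|\xi\|$ of the pattern matrix satisfies
\begin{equation}\label{norm}
\sum_\mu|X^\mu(\s)|^2\le\nu\|\xi\|^2,\qquad \ln\E e^{c\|\xi\|^2}\le CN .
\end{equation}
The second bound follows from \cite[Thm.~4.4.5]{Ver} and also holds for Gaussian patterns. Fix $C_0$ such that $\Omega=\{\|\xi\|^2\le C_0N\}$ has probability at least $1-e^{-N}$. On $\Omega$, the array of all Mattis magnetizations has norm at most a constant $C_1$.

For a set of patterns $A\supset\{1,\dots,r_0\}$, write $m^A=(m^\mu)_{\mu\in A}$. Uniformly in $\s$ and $A$,
\begin{equation}\label{split}
-\beta H_N(\s)=N\cE(m^A(\s))+\sum_{\mu\notin A}u(X^\mu(\s))+o(N+\|\xi\|^2).
\end{equation}
For $v:\R^\nu\to\R$ and a non-empty set $\Sigma$ of configurations, let
\[
Z_v(\Sigma)=\sum_{\s\in\Sigma}\exp\sum_{\mu\le P}v(X^\mu(\s)).
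\]
We write $Z_v^{-A}(\Sigma)$ when the patterns in $A$ are omitted.

\begin{lemma}\label{stab}
Suppose that $|v(z)-v(z')|\le C_v(1+|z|+|z'|)|z-z'|$. The following hold for $Z_v$ and for $Z_v^{-A}$, with constants that depend on $v$ only through $C_v$. In particular, they hold for $u_L$ uniformly in $L$.

(a) If each $\s\in\Sigma$ differs from some $\s'\in\Sigma'$ in at most $\delta N$ sites, then
\[
\ln Z_v(\Sigma)\le\ln Z_v(\Sigma')+C\sqrt\delta\,(N+\|\xi\|^2).
\]
Here the patterns may be arbitrary real vectors. The two systems may also have different sets of sites, a site present in only one of them counting as a difference.

(b) For Boolean patterns and $0<t\le1$, we have $\mathbb P(|\ln Z_v(\Sigma)-\E\ln Z_v(\Sigma)|>tN)\le2e^{-ct^2N}$. The same bound holds for $Nf_N$.
\end{lemma}

A \emph{type} assigns to each species $a$ finitely many labels $s$, with weights $w_s>0$ summing to one and values $m_s\in[-1,1]$. We denote it by $\rho$, where $\rho_a=\sum_sw_s\delta_{m_s}$. To form \emph{slices} of this type, split each $I_a$ into blocks $I_s$ with $|I_s|/N_a\to w_s$. The slice $\Sigma_N$ is the set of $\s$ whose block averages $\bar\s_s$ take prescribed attainable values, which converge to $m_s$. Define
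\begin{gather}
V_v(p)=\E\ln\int\E_Z\exp v\big(W^p+\sqrt{\one-p(1)}\,Z\big)\,d\fR,\label{Vv}\\
\cF_v(\rho)=\inf_{p\in\cP}\Big\{\sum_a\alpha_a\cS_{\rho_a}(p_a)+\lambda V_v(p)\Big\}.\notag
\end{gather}

\begin{lemma}\label{trunc}
For every $L$ and every sequence of slices of type $\rho$, $N^{-1}\E\ln Z_{u_L}(\Sigma_N)\to\cF_{u_L}(\rho)$.
\end{lemma}

\begin{lemma}\label{limit}
For every type $\rho$, $\cF_{u_L}(\rho)$ increases to $\cF(\rho)$ as $L\to\infty$.
\end{lemma}

These three lemmas are proved in Appendices~\ref{appA}--\ref{appC}. They imply that $\cF$ is continuous. Indeed, let two types have the same labels, with zero weights now allowed, and suppose that $\sum_s(|w_s-w_s'|+w_s|m_s-m_s'|)\le\delta$. Their slices can be placed within $C\delta N$ flips of each other. Hence
\begin{equation}\label{cont}
|\cF(\rho)-\cF(\rho')|\le C\sqrt\delta .
\end{equation}

The next lemma deals with the patterns that exceed the truncation. Its point is that nothing in it depends on their number. From now on, $f$ denotes the right side of \eqref{main}.

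\begin{lemma}\label{cover}
Let $1/\delta$ be a large integer. There are $c_\delta>0$ and a finite family of types, each with a fixed sequence of slices, such that the following holds for large $N$.

Let $A\supset\{1,\dots,r_0\}$ and $x\in\R^{\nu\times A}$ with $|x|\le C_1$. With probability at least $1-e^{-c_\delta N}$, one can select, using only $x$ and the patterns in $A$, some types $\rho$ of the family and copies $\Sigma_\rho$ of their slices under permutations of the sites within each species, such that:

(i) every $\s$ with $|m^A(\s)-x|\le\delta$ is within $C\delta N$ flips of a selected $\Sigma_\rho$;

(ii) every selected type satisfies $\cE(x)+\cF(\rho)\le f+C\sqrt\delta$.
\end{lemma}

\begin{proof}
Let $A_1$ consist of $1,\dots,r_0$ and of the $\mu$ with $|x^\mu|>\delta^{10}$, and let $A_2=A\setminus A_1$. Then $|A_1|\le C\delta^{-20}$. Put $n_a=x_a^{A_2}/|x_a^{A_2}|$ if $|x_a^{A_2}|>\delta$, and $n_a=0$ otherwise. The entries of $n_a$ are at most $\delta^9$ in modulus.

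For $\xi\in\{\pm1\}^A$ let $Y_a(\xi)=n_a\cdot\xi^{A_2}$. If $n_a\ne0$, the Berry--Esseen theorem shows that the distribution function of $Y_a$ is within $C\delta^9$ of the standard Gaussian one.

Let $\pi(t)$ be the point of $\delta\mathbb Z\cap[-1/\delta,1/\delta]$ nearest to $t$. This function has $2\delta^{-2}$ jumps and satisfies $|t-\pi(t)|\le\delta(1+t^2)$. In species $a$, give $\xi$ the label $(\xi^{A_1},\pi(Y_a(\xi)))$, and give the site $i\in I_a$ the label of $(\xi_i^\mu)_{\mu\in A}$.

The number of labels is bounded in terms of $\delta$. By Hoeffding's inequality and \eqref{norm}, the following two properties hold with probability at least $1-e^{-c_\delta N}$, and we assume them. First, the label frequencies in each species are within $\delta^{11}$ of the label probabilities in $\ell^1$. Second, the matrix of the patterns in $A$ has squared norm at most $C_0N$.

Take $\s$ with $|m^A(\s)-x|\le\delta$. Let $m_s$ be its average over the sites with label $s$, rounded to $\delta^{11}\mathbb Z$, and $m_s=0$ if there is no such site. Define a profile on $\{\pm1\}^A$ by setting $M_a(\xi)=m_s$ when $\xi$ has label $s$. We claim that
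\begin{equation}\label{claim}
|\widehat M-x|\le C\delta .
\end{equation}

For every scalar or vector function $g$ of the label,
\begin{equation}\label{emp}
\Big|\langle gM_a\rangle_\xi-\frac1{N_a}\sum_{i\in I_a}g(\xi_i)\s_i\Big|\le2\delta^{11}\max|g| .
\end{equation}
Taking $g=\xi^{A_1}$ proves \eqref{claim} for the coordinates in $A_1$. If $n_a=0$, then $\widehat M_a^{A_2}=0$ and $|x_a^{A_2}|\le\delta$. So suppose that $n_a\ne0$.

We have $\langle Y_a^2\rangle_\xi=1$ and $N_a^{-1}\sum_iY_a(\xi_i)^2\le C$. Therefore \eqref{emp} with $g=\pi(Y_a)$ gives
\[
n_a\cdot\widehat M_a^{A_2}=n_a\cdot m_a^{A_2}(\s)+O(\delta)=|x_a^{A_2}|+O(\delta).
\]
It remains to bound the component orthogonal to $n_a$. Averaging over $\xi^{A_1}$ gives $\widehat M_a^{A_2}=\langle\xi^{A_2}\phi(Y_a)\rangle_\xi$, where $|\phi|\le1$ and $\phi(t)$ depends only on $\pi(t)$.

Let $\tilde\phi$ be a mollification of $\phi$ at scale $\delta^4$. Then $|\tilde\phi''|\le C\delta^{-8}$, and the Berry--Esseen bound gives $\langle(\phi-\tilde\phi)^2(Y_a)\rangle_\xi\le C\delta^2$. By Bessel's inequality, replacing $\phi$ by $\tilde\phi$ changes $\widehat M_a^{A_2}$ by $O(\delta)$. Averaging first over $\xi^\mu$ and using Taylor's formula,
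\[
\langle\xi^\mu\tilde\phi(Y_a)\rangle_\xi=n_a^\mu\langle\tilde\phi'(Y_a)\rangle_\xi+O\big(\delta^{-8}(n_a^\mu)^2\big).
\]
The main term is parallel to $n_a$. The vector of errors has norm at most $C\delta^{-8}\max_\mu|n_a^\mu|\le C\delta$. This proves \eqref{claim}.

Let $\rho$ be the type with values $m_s$ whose weights are the label probabilities computed with a standard Gaussian in place of each non-zero $Y_a$. As $N$, $A$, $x$ and $\s$ vary, these types form a finite family. We select those that arise from some $\s$ as above.

The weights of $\rho$ are within $C\delta$, in $\ell^1$, of both the label probabilities and the label frequencies. We can therefore relabel $C\delta N$ sites, in a way that depends on $\s$ only through $\rho$, to obtain the block sizes of the fixed slice of type $\rho$. This defines $\Sigma_\rho$, and $\s$ is within $C\delta N$ flips of it. Finally, \eqref{claim} and \eqref{cont} give
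\[
\cE(x)+\cF(\rho)\le\cE(\widehat M)+\cF(\rho^M)+C\sqrt\delta\le f+C\sqrt\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM}]
\emph{Lower bound.} Fix a profile $M$ and condition on the first $r$ patterns. Split each species into $2^r$ blocks according to $(\xi_i^1,\dots,\xi_i^r)$. The relative block sizes tend to $2^{-r}$ in probability.

Restrict the sum in \eqref{H} to the slice whose block averages are closest to $M_a(\xi)$. On it, $m^\mu(\s)=\widehat M^\mu+o(1)$ for $\mu\le r$. Apply \eqref{split}, the inequality $u\ge u_L$, and Lemma~\ref{trunc} to the other $P-r$ patterns. The conditional expectation of $f_N$ is bounded below by a constant, so atypical block sizes are negligible. We obtain
\[
\liminf\E f_N\ge\cE(\widehat M)+\cF_{u_L}(\rho^M).
\]
By Lemma~\ref{limit}, $\liminf\E f_N\ge f$.

\emph{Upper bound.} Fix $\delta$. To each $\s$ attach the set $A=\{1,\dots,r_0\}\cup\{\mu:u(X^\mu(\s))>L\}$. On $\Omega$ it has at most $CN/L$ elements for large $N$.

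For every set $A\supset\{1,\dots,r_0\}$ obeying this bound, choose a $\delta$-net of the ball of radius $C_1$ in $\R^{\nu\times A}$, with at most $(1+2C_1/\delta)^{\nu|A|}$ points. The number of pairs $(A,x)$ with $x$ in the net is at most $e^{\e_LN}$, where $\e_L\to0$ as $L\to\infty$ at fixed $\delta$. By \eqref{split}, on $\Omega$,
\begin{equation}\label{union}
e^{Nf_N}\le\sum_{(A,x)}e^{N(\cE(x)+C\delta)}\,Z_{u_L}^{-A}\big(\{\s:|m^A(\s)-x|\le\delta\}\big).
\end{equation}

Fix $(A,x)$, condition on the patterns in $A$, and apply Lemma~\ref{cover}. By Lemma~\ref{stab}(a), on $\Omega$ the last factor in \eqref{union} is at most $e^{C\sqrt\delta N}\sum_\rho Z_{u_L}^{-A}(\Sigma_\rho)$, where the sum is over the selected types.

The slices $\Sigma_\rho$ are independent of the patterns outside $A$. By Jensen's inequality, adding a fresh pattern lowers $\E\ln Z_{u_L}$ by at most $C$. Hence, by Lemmas~\ref{trunc} and~\ref{limit}, the conditional mean of $\ln Z_{u_L}^{-A}(\Sigma_\rho)$ is at most
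\[
N\cF(\rho)+CN/L+o(N).
\]
This is uniform in $(A,x)$, because the family of types is finite. By Lemma~\ref{stab}(b), the mean is exceeded by more than $\delta N$ with probability at most $2e^{-c\delta^2N}$.

Neither $c$ nor $c_\delta$ depends on $L$. So we may take $L\ge1/\delta$ with $\e_L<\min(\delta,c\delta^2,c_\delta)$ and use a union bound over $(A,x)$ and $\rho$. By Lemma~\ref{cover}(ii), $f_N\le f+C\sqrt\delta$ with probability tending to one. Lemma~\ref{stab}(b) now gives $\E f_N\to f$, and the Borel--Cantelli lemma gives almost sure convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
As in \cite{ABC}, the key is concavity in the squared field. Let $q$ be a step path. Each operator in \eqref{rec} runs the equation $\partial_v\Phi=\frac12(\Phi''+\zeta\Phi'^2)$, the first one applied starting from $\ln2\cosh$. The bounded function $g=\Phi'''$ solves
\[
\partial_vg=\tfrac12g''+\zeta\Phi'g'+3\zeta\Phi''g,
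\]
which has bounded coefficients. It vanishes at $y=0$ by symmetry, and it is initially non-positive for $y>0$. By the maximum principle it stays so.

Thus $y\mapsto\partial_y\ell(q,y)$ is a concave increasing bijection from $[0,\infty)$ to $[0,1)$. Its inverse $y(m)$ has $y(m)/m$ non-decreasing. Since $d\ell_m(q)/d(m^2)=-y(m)/(2m)$, the quantity $\ell_m(q)$ is a concave non-increasing function of $m^2$. This extends to all $q$ by continuity.

Given $M$, put $x_a=|\widehat M_a|$. By Bessel's inequality, $x_a^2\le\langle M_a^2\rangle_\xi\le1$. Jensen's inequality gives $\int\ell_m(q)\rho_a^M(dm)\le\ell_{x_a}(q)$, so $\cF(\rho^M)\le\cF(\delta_{x_1},\dots,\delta_{x_\nu})$. By the Cauchy--Schwarz inequality and the sign assumptions, $\cE(\widehat M)\le\frac\beta2x\cdot Jx+\beta h^1\cdot\mathbf Ax$. Both bounds are equalities for $M_a=x_a\xi^1$. The maximum is attained by \eqref{cont}.
\end{proof}

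\begin{proof}[Proof of Corollary~\ref{cor2}]
Since $B<I$, all paths are admissible. Take $p=0$ and use $\cS_x(0)=\ell_x(0)\le\ln2-x^2/2$. The bracket in \eqref{onepat} is then at most $f_{\rm par}-\frac12x\cdot\mathbf A^{1/2}(I-B)\mathbf A^{1/2}x$. So $f\le f_{\rm par}$, with equality exactly when $\cF(\delta_0,\dots,\delta_0)=f_{\rm par}$.

We have $\partial_a\partial_b\Lambda(d)=((B(I-DB)^{-1})_{ab})^2$. By the Perron--Frobenius theorem, the series $B(I-DB)^{-1}=\sum_{k\ge0}B(DB)^k$ converges. Its terms have non-negative entries, so $0\le\partial_a\partial_b\Lambda\le\Gamma_{ab}$ on $[0,1]^\nu$. With $\bar p=\one-d$, Taylor's formula in \eqref{V} yields
\[
V(p)-V(0)\ge-\frac14\Big(\bar p\cdot\Gamma\bar p+\int_0^1\frac{e\cdot\Gamma e}{t^2}\,dt\Big)=-\frac14\int_0^1p\cdot\Gamma p\,dt .
\]
The equality holds because the derivative of $t^{-1}\int_0^tp_a\int_0^tp_b$ is $p_ap_b-e_ae_b/t^2$.

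Next, $\ell(p_a,0)+\frac14+\frac14(p_a,p_a)$ is the Parisi functional of the Sherrington--Kirkpatrick model at its critical temperature. It is at least the pressure of that model \cite{Gue}, which equals $\ln2+\frac14$ \cite{ALR}. Taking $q=p_a$ in \eqref{S} gives $\cS_0(p_a)\ge\ln2+\frac14(p_a,p_a)$. The bracket in \eqref{F} is therefore at least $f_{\rm par}+\frac14\int p\cdot(\mathbf A-\lambda\Gamma)p$. This proves sufficiency.

If $\mathbf A-\lambda\Gamma$ is not positive semi-definite, there is $z$ with $z\cdot(\mathbf A-\lambda\Gamma)z<0$. As $\Gamma_{ab}\ge0$, we may take $z_a\ge0$. Consider the constant paths $q_a=\e z_a$ and $p_a=\E\tanh^2(\sqrt{q_a}Z)=q_a+O(\e^2)$. By \eqref{dual} below,
\[
\cS_0(p_a)=\ell(q_a,0)+\tfrac12q_ap_a=\ln2+\tfrac14\e^2z_a^2+O(\e^3).
\]
Also $V(p)=V(0)-\frac14\e^2z\cdot\Gamma z+O(\e^3)$. For small $\e$, the bracket in \eqref{F} is less than $f_{\rm par}$.
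\end{proof}

\section{Conclusions}\label{sec:concl}

The pressure of the multi-species Hopfield model converges at every load and temperature, with no convexity assumption, and its limit is \eqref{main}. The coupling matrix enters only through the condensed energy $\cE$ and the determinant $\Lambda$. For the BAM and the three-layer RBM, the formula involves one condensed pattern and gives the exact critical temperature.

The theorem concerns equilibrium, so it does not give the load up to which metastable retrieval states survive. We have also not determined the optimal paths outside the paramagnetic phase. For frustrated couplings, it remains to decide whether the supremum in \eqref{main} is always attained with finitely many patterns.

\appendix

\section{Proof of Lemma~\ref{stab}}\label{appA}

(a) Assign to each $\s$ a nearby $\s'$. Each $\s'$ is used at most $e^{C\sqrt\delta N}$ times. In each species, the normalized configurations, padded with zeros, are unit vectors at distance at most $C\sqrt\delta$. Hence $\sum_\mu|X^\mu(\s)-X^\mu(\s')|^2\le C\delta\|\xi\|^2$. By the Cauchy--Schwarz inequality and \eqref{norm}, the two exponents differ by at most $C(\sqrt P+\|\xi\|)\sqrt\delta\,\|\xi\|$.

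(b) Flipping $\xi_i^\mu$ changes the exponent by at most $C(1+|X^\mu|)/\sqrt N$, which is bounded. So it changes $F=\ln Z_v(\Sigma)$ by at most $C(1+\langle|X^\mu|\rangle)/\sqrt N$, where $\langle\cdot\rangle$ is the Gibbs average. By \eqref{norm}, the sum $\mathcal V$ of the squares of these changes is at most $C(N+\|\xi\|^2)$. For $F=Nf_N$, the external field adds $O(N)$ to this bound.

The exponential Efron--Stein inequality \cite[Thm.~2]{BLM} gives
\[
\ln\E e^{\pm y(F-\E F)}\le\frac{y\theta}{1-y\theta}\ln\E e^{y\mathcal V/\theta}\qquad(y,\theta>0,\ y\theta<1).
\]
Take $y/\theta$ equal to a small constant. By \eqref{norm}, the right side is at most $Cy^2N$ for small $y$. Chernoff's bound concludes the proof.\qed

\section{Proof of Lemma~\ref{trunc}}\label{appB}

We first prove the statement with $u_L$ replaced by $v\in C_c^\infty(\R^\nu)$. The third derivative of $\ln Z_v$ in one pattern entry is $O(N^{-3/2})$. By Lindeberg's replacement \cite{Cha}, making all entries standard Gaussian changes $\E\ln Z_v$ by $O(\sqrt N)$. We use Gaussian patterns until Sec.~\ref{B5}. Constants may now depend on $v$ and on other fixed quantities.

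\subsection{Tools}
We use three standard facts. Superscripts $1,2,l,l'$ denote replicas.

\smallskip
\noindent(T1) \emph{Cascades} (\cite[Chs.~2 and~4]{PanBook}, \cite[Ch.~14]{TalBook}, \cite[Sec.~4]{CM}). Let $\phi$ be Lipschitz, and let $\langle\cdot\rangle$ be $\fR$ tilted by $e^{\phi(W^q)}$. The tilt does not change the averaged law of $(\gamma^l\wedge\gamma^{l'})$. For step paths on a fixed grid, this also holds with countably many fields. The quantity $\E\ln\int e^\phi d\fR$ is additive when $\phi$ is a sum of functions of independent fields. For step $q$ and bounded $\psi$, the conditional mean of $\psi(W^q(\gamma^1))\psi(W^q(\gamma^2))$ under $\E\langle\cdot\rangle$, given $\gamma^1\wedge\gamma^2=t$, is the second moment of a martingale indexed by the steps. It is thus non-negative, non-decreasing in $t$, and constant on each step.

\smallskip
\noindent(T2) \emph{Continuity} (the polynomial approximation of \cite[Thms.~1.3 and~1.4]{PanBook}). Consider a random measure $\langle\cdot\rangle$ with finitely many bounded kernels and observables $O$. Given these, let $Y$ be a centered Gaussian vector field whose covariances are among the kernels. Let $\Phi$ be continuous with $|\ln\Phi(y,o)|\le C(1+|y|)$. Then $\E\ln\langle\Phi(Y,O)\rangle$ is a continuous functional of the law of the replica array of kernels and observables. So is the mean of any bounded continuous function of finitely many replicas under the measure tilted by $\Phi$.

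\smallskip
\noindent(T3) \emph{Synchronization} (\cite{PanU}, \cite[Thm.~4]{PanMS}, \cite[Ch.~2]{PanBook}). Let $(\sT^{ll'})$ be a bounded, symmetric, weakly exchangeable array in $\R^d$. Suppose that each coordinate is positive semi-definite with deterministic diagonal, and that
\begin{equation}\label{GG}
n\,\E F\phi(\sT^{1,n+1})=\E F\ \E\phi(\sT^{12})+\sum_{l=2}^n\E F\phi(\sT^{1l})
\end{equation}
for every $n$, every continuous function $F$ of the first $n$ replicas and every polynomial $\phi$. Then, off the diagonal, the array has the law of $(q(\gamma^l\wedge\gamma^{l'}))$ for some $q\in\cQ^d$. When (T2) is applied to such an array, the excess of the diagonal over $q(1)$ is carried by independent Gaussians integrated inside the average, as in \eqref{Vv}.

\smallskip
We draw two consequences. Along the segment from $p$ to $p'$, Gaussian integration by parts shows that the derivative of $V_v$ is
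\[
-\frac12\sum_a\E\big\langle(\partial_av)^1(\partial_av)^2\,(p_a'-p_a)(\gamma^1\wedge\gamma^2)\big\rangle .
\]
So $V_v$ is Lipschitz in $L^1$. For step paths, (T1) shows that the weight multiplying $p_a'-p_a$ is a positive combination of indicators $\one_{[t,1)}$, of total mass at most $\|\nabla v\|_\infty^2$. By approximation, for all $p,p'\in\cP$,
\begin{equation}\label{mono}
V_v(p')-V_v(p)\le C\sum_a\sup_{0\le t\le1}\int_t^1(p_a-p_a').
\end{equation}

Next, tilt $\fR$ by $\cosh(y+W^q)$. Let $\chi_{q,y}(t)$ be the conditional mean of $\prod_{l=1,2}\tanh(y+W^q(\gamma^l))$ given $\gamma^1\wedge\gamma^2=t$. By (T2), it is the weak limit of the same function for $\lfloor kq\rfloor/k$. By (T1), it is therefore a.e.\ constant on each interval where $q$ is constant. In other words, it is a.e.\ a Borel function of $q(t)$.

If $m=\partial_y\ell(q,y)$, then $\ell_m(q)=\ell(q,y)-ym$ by convexity in $y$. Let $q_\theta=q+\theta(q'-q)$. Theorem~A and Gaussian integration by parts give, as $\theta\downarrow0$,
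\[
\ell_m(q')-\ell_m(q)\le\frac{\ell_m(q_\theta)-\ell_m(q)}\theta\le\frac{\ell(q_\theta,y)-\ell(q,y)}\theta\longrightarrow-\frac12(\chi_{q,y},q'-q).
\]
Now let $m_s=\partial_y\ell(q,y_s)$, $\rho=\sum_sw_s\delta_{m_s}$ and $p=\sum_sw_s\chi_{q,y_s}$. The last inequality shows that $q$ attains the supremum in \eqref{S}:
\begin{equation}\label{dual}
\cS_\rho(p)=\sum_sw_s\big[\ell(q,y_s)-y_sm_s\big]+\frac12(q,p).
\end{equation}

\subsection{The perturbation}\label{B2}
Consider a bounded vector kernel $\sT$ with positive semi-definite coordinates, and finitely many bounded observables that include its diagonal. List the observables and then the non-constant monomials in $\sT$. Rescale each monomial so that its $C^2$ norm is at most one on a fixed box containing the range of $\sT$.

If the $j$-th item is an observable $O$, put $\Pi_j=2^{-j}N^{4/5}O$. If it is a monomial $\phi$, put $\Pi_j=2^{-j}N^{2/5}g_j$. Given the rest of the disorder, the $g_j$ are independent centered Gaussian fields with covariance $\phi(\sT)$.

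Add $\sum_j\omega_j\Pi_j$ to the exponent, where $\omega_j\in[0,3]$, and let $\varphi(\omega)=\E\ln Z_\omega$. Integration by parts gives $|\partial_j\varphi|\le C2^{-j}N^{4/5}$, so the limiting pressure is unchanged. In both applications below we shall have
\begin{equation}\label{fluct}
\E|\ln Z_\omega-\varphi(\omega)|\le C\sqrt N .
\end{equation}

Let $y=N^{-1/10}$. Let $\omega^\pm$ be $\omega$ with $\omega_j$ replaced by $\omega_j\pm y$, and put $\Delta_j=\varphi(\omega^+)+\varphi(\omega^-)-2\varphi(\omega)\ge0$. Call a sequence $\omega(N)\in[1,2]^{\mathbb N}$ \emph{good} if $\Delta_j=o(yN^{4/5})$ for each $j$. With $b=\E\langle\Pi_j\rangle$, Jensen's inequality gives
\[
y\langle|\Pi_j-b|\rangle\le\ln2+\max_\pm\{\ln Z_{\omega^\pm}-\ln Z_\omega\mp yb\}.
\]
By convexity, the two terms in the maximum have non-negative means, and these sum to $\Delta_j$. So along a good sequence,
\[
\E\langle|\Pi_j-b|\rangle\le(\Delta_j+C\sqrt N)/y=o(N^{4/5}).
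\]
Hence the observables concentrate. For a monomial, integrating $\E\langle F(\Pi_j^1-b)\rangle$ by parts gives \eqref{GG} in the limit; the diagonal terms cancel because they concentrate. Thus (T3) applies to every limit of the array along a good sequence.

\subsection{Upper bound}
Fix $p\in\cP$ with $S:=\sum_a\alpha_a\cS_{\rho_a}(p_a)<\infty$. Fix $\e>0$, and then $\delta>0$ small and $k$ large. For $t\in[0,t_*]^{\nu k}$ put $q_a=\sum_{j=0}^{k-1}t_{aj}\one_{[j/k,1)}$.

Perturb with the kernel $\sT=(R_1,\dots,R_\nu,\iota(\gamma\wedge\gamma'))$. Here $R_a=N_a^{-1}\sum_{i\in I_a}\s_i\s_i'$, and $\iota$ is the step path $\iota(z)=\lfloor kz\rfloor/k$. Let $P_\theta$ be a Poisson variable of mean $\theta N$, and define
\[
\varphi(\theta,t,\omega)=\E\ln\int\sum_{\s\in\Sigma_N}\exp\Big[\sum_{\mu\le P_\theta}v(X^\mu)+\sum_a\sum_{i\in I_a}\Big(W_i^{q_a}\s_i-\frac{q_a(1)}2\Big)+\sum_j\omega_j\Pi_j\Big]d\fR,
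\]
with independent fields $W_i^{q_a}$.

Only a finite cascade is involved. Given the patterns and the Gaussians at its root, the logarithm fluctuates by $O(1)$ around the value of the recursion \eqref{rec}; see \cite[Sec.~4]{Mou}. That value is $O(\sqrt N)$-Lipschitz in the root Gaussians, and it changes by $O(1)$ when a pattern is added or resampled. This proves \eqref{fluct}.

If $X$ comes from a fresh pattern, then
\begin{equation}\label{der}
\partial_\theta\varphi=N\,\E\ln\langle e^{v(X)}\rangle,\qquad
\partial_{t_{aj}}\varphi=-\frac{N_a}2\E\big\langle R_a^{12}\one\{\iota(\gamma^1\wedge\gamma^2)\ge j/k\}\big\rangle .
\end{equation}
On the compact set $[0,\lambda]\times[0,t_*]^{\nu k}\times[1,2]^{\mathbb N}$, maximize
\[
\Psi=\frac\varphi N+\frac12\sum_a\alpha_a(q_a,p_a)-\theta(V_v(p)+\e)-\delta\sum_{a,j}t_{aj}-C_2N^{-1/5}\sum_j2^{-j}\Big(\omega_j-\frac32\Big)^2 .
\]

At $\theta=0$, insert the factor $\exp\sum_sy_s|I_s|(\bar\s_s-m_s)$, which is $e^{o(N)}$ on $\Sigma_N$, and extend the sum to all $\s$. Use (T1) and optimize over the $y_s$. This gives
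\[
\varphi(0,t,\omega)/N\le\sum_a\alpha_a\int\ell_m(q_a)\rho_a(dm)+o(1).
\]
The error is uniform in $t$, since both sides are uniformly Lipschitz. Consequently
\begin{equation}\label{init}
\Psi\le S+2\theta\|v\|_\infty-\delta\sum_{a,j}t_{aj}+o(1).
\end{equation}

The point $\theta=0$, $t=0$ shows that $\max\Psi\ge-o(1)$. So if $t_*$ is large, every maximizer has all $t_{aj}<t_*$ for large $N$. If $C_2$ is large, the bound on $\partial_j\varphi$ forces $|\omega_j-\frac32|\le\frac14$ at a maximizer. Comparison with $\omega^\pm$ then gives $\Delta_j\le2C_2N^{4/5}y^2$, so the maximizers form a good sequence.

Suppose that $\theta>0$ at the maximizer along a subsequence. Pass to a further subsequence along which the array converges. By (T3), it is described by paths $(\tilde p,\tilde\iota)$ with $\tilde p\in\cP$, and (T1) gives $\tilde\iota=\iota$. At the maximizer, $\partial_\theta\Psi\ge0$ and $\partial_{t_{aj}}\Psi\le0$. By \eqref{der} and (T2),
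\[
V_v(\tilde p)\ge V_v(p)+\e,\qquad\int_{j/k}^1(p_a-\tilde p_a)\le\frac{2\delta}{\alpha_a}.
\]
Now \eqref{mono} gives $\e\le C(\delta+1/k)$, with $C$ depending only on $v$ and the $\alpha_a$. This is false for small $\delta$ and large $k$.

Hence $\theta=0$ at the maximizer for large $N$, and $\max\Psi\le S+o(1)$ by \eqref{init}. Evaluate $\Psi$ at $\theta=\lambda$, $t=0$, and use $\E|P_\lambda-P|=o(N)$. As $\e$ and $p$ are arbitrary,
\[
\limsup N^{-1}\E\ln Z_v(\Sigma_N)\le\cF_v(\rho).
\]

\subsection{Lower bound}
The set $\cP$ is compact in $L^1$, $V_v$ is continuous, and $\cS$ is a supremum of continuous functions of $(w,m,p)$. Hence $\cF_v$ is lower semicontinuous in $(\alpha,\lambda,w,m)$. By Lemma~\ref{stab}(a) and the boundedness of $v$, it is then enough to treat exact rational proportions:
\[
N=nN^0,\qquad N_a=nN_a^0,\qquad|I_s|=nN_s^0,\qquad P=nP^0,\qquad n\to\infty .
\]

\emph{Step 1: a soft constraint.} Let $U(\s)=\frac12\sum_s|I_s|(\bar\s_s-m_s)^2$. Let $Z^\kappa$ be the partition function over all $\s$, with the extra weight $e^{-\kappa U}$.

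A configuration at distance $\delta N$ from $\Sigma_N$ has $U\ge2N\delta^2-o(N)$. Apply Lemma~\ref{stab}(a) at each of the $N+1$ possible distances and maximize over $\delta$. This gives
\begin{equation}\label{soft}
-o(N)\le\E\ln Z^\kappa-\E\ln Z_v(\Sigma_N)\le C\kappa^{-1/3}N+o(N),\qquad \kappa\E\langle U\rangle\le C\kappa^{-1/3}N+o(N),
\end{equation}
with $C$ independent of $\kappa$. The last bound follows from $\frac\kappa2\langle U\rangle\le\ln Z^{\kappa/2}-\ln Z^\kappa$.

Fix $\kappa$. Perturb with $\sT=(R_a,Q_a)_{a\le\nu}$ and with the observables $\bar\s_s$, $\sT(\s,\s)$ and $\mathcal D(\s)$, where
\[
Q_a(\s,\s')=\frac1{N_a}\sum_\mu\partial_av(X^\mu(\s))\,\partial_av(X^\mu(\s')),\qquad
\mathcal D=\frac1{2n}\sum_\mu\big[\Delta v(X^\mu)-X^\mu\cdot\nabla v(X^\mu)\big].
\]
Write $\varphi_n(\omega)$ and $\langle\cdot\rangle_n$ for the perturbed system. The bounds \eqref{soft} persist. The bound \eqref{fluct} follows from Gaussian concentration in the $g_j$ and bounded differences in the patterns.

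\emph{Step 2: the perturbation is unchanged by a cavity step.} A configuration of system $n+1$ is $\tau=(\s,\varsigma)$, where $\varsigma$ has $N_s^0$ new spins in block $s$. With $\eta=1/(n+1)$, its pattern variables are
\begin{equation}\label{check}
\check X^\mu=\sqrt{1-\eta}\,X^\mu(\s)+\sqrt\eta\,Y^\mu,\qquad Y_a^\mu=(N_a^0)^{-1/2}\sum_{i\text{ new in }a}\xi_i^\mu\varsigma_i .
\end{equation}
The sites of a block are exchangeable. So in system $n+1$ the following functions have mean zero, for every new site $i$ of block $s$ and every polynomial $\phi$:
\begin{equation}\label{sym}
\varsigma_i-\bar\tau_s,\qquad\Big(\frac1{N_a^0}\sum_{i\text{ new in }a}\varsigma_i^1\varsigma_i^2-R_a^{12}\Big)\phi(\sT^{12}).
\end{equation}

Let $\cG$ be either $\ln Z$ or the Gibbs average of a function $F$ from \eqref{sym}, averaged over the $g_j$ only. It depends on three sets of variables: the exponents $E_\tau$ without the $g_j$, the covariance $\mathsf C_{\tau\tau'}$ of the Gaussian perturbation, and the values of $F$.

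For each order, the absolute values of all partial derivatives of $\cG$ in these variables have a sum bounded independently of $n$. Indeed, the derivatives in $E$ are finite combinations of products of Gibbs weights, the dependence on $F$ is linear, and $\partial_{\mathsf C_{\tau\tau'}}=\frac12\partial_{E_\tau}\partial_{E_{\tau'}}$.

In the perturbation and in $F$, we make three changes. We drop the $P^0$ new patterns, drop the new spins from the overlaps and block averages, and use the normalizations of system $n$. Each variable changes by $O(N^{-1/5})$, and hence so does $\cG$.

Now regard $\cG$ as a function of two copies of the pattern variables. The first is used in $\sum_\mu v$, and the second in the perturbation and in $F$. For a fixed $\mu$, each $E_\tau$, each $\mathsf C_{\tau\tau'}$ and each value of $F$ depends on boundedly many of these variables. Its first two derivatives are $O(1)$, and they are $O(N^{-1/5})$ whenever the second copy is involved. By the chain rule, the second derivatives of $\cG$ in the variables of pattern $\mu$ that involve the second copy have absolute sum $O(N^{-1/5})$.

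The Gaussian families $(\check X^\mu,\check X^\mu)$ and $(\check X^\mu,X^\mu)$ have covariances that differ by $O(\eta)$, and only in entries that involve the second copy. Different patterns are independent. By Gaussian interpolation, replacing the second copy by $X$ changes $\E\cG$ by $O(P\eta N^{-1/5})=o(1)$. After this replacement, the perturbation and the kernel are exactly those of system $n$.

\emph{Step 3: expansion.} For $i$ new in species $a$, let $z_i(\s)=\sqrt{\eta/N_a^0}\sum_{\mu\le P}\partial_av(X^\mu(\s))\xi_i^\mu$. Given system $n$, these are independent Gaussian fields with covariances $(1-\eta)Q_a$. Put
\[
G=\sum_{\mu\le P}\big[v(\check X^\mu)-v(X^\mu)\big],\qquad
G'=\sqrt\eta\sum_{\mu\le P}\nabla v(X^\mu)\cdot Y^\mu+\mathcal D=\sum_iz_i\varsigma_i+\mathcal D .
\]
Condition on system $n$ and fix $\tau$. The contributions of the patterns to $G-G'$ are independent. By Taylor's formula, each has mean $O(\eta^{3/2})$ and second moment $O(\eta^2)$. These bounds are uniform because $v$ has compact support. Thus $G-G'$ has second moment $O(1/n)$.

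Moreover, $G$ and $G'$ have bounded means and are $O(1)$-Lipschitz functions of the standard Gaussian vector $(Y^\mu)_\mu$. So their exponential moments of any fixed order are bounded. By H\"older's inequality and the bound $1/\langle e^G\rangle_n\le\langle e^{-G}\rangle_n$, we may replace $G$ by $G'$ in $\varphi_{n+1}-\varphi_n$ and in the means of \eqref{sym}, with error $o(1)$. In the same way, $v(\check X^\mu)$ may be replaced by $v(X^\mu)$ for the $P^0$ new patterns.

With $y_s=-\kappa(\bar\s_s-m_s)$, the term $-\kappa U$ increases by
\[
\sum_s\Big[y_s\sum_{i\text{ new in }s}(\varsigma_i-\bar\s_s)-\frac\kappa2N_s^0(\bar\s_s-m_s)^2\Big]+O(1/n).
\]
Summing over $\varsigma$, we obtain, uniformly in $\omega$,
\begin{equation}\label{cav}
\varphi_{n+1}-\varphi_n=\E\ln\Big\langle e^{\mathcal D}\prod_{\mu\text{ new}}e^{v(X^\mu)}\prod_s\prod_{i\text{ new in }s}2\cosh(z_i+y_s)\,e^{-y_s\bar\s_s-\frac\kappa2(\bar\s_s-m_s)^2}\Big\rangle_n+o(1).
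\end{equation}
In particular, these increments are bounded.

Steps 2 and 3 also apply when no spin or pattern is added and $Y^\mu$ in \eqref{check} is an independent copy of $X^\mu$. The law of the system is then unchanged, so
\begin{equation}\label{null}
0=\E\ln\langle e^{\mathcal D+z_0}\rangle_n+o(1),
\end{equation}
where $z_0$ is a Gaussian field with covariance $(1-\eta)\sum_aN_a^0Q_aR_a$.

\emph{Step 4: the limit.} Let the $\omega_j$ be independent and uniform on $[1,2]$. The bound on $\partial_j\varphi_n$ gives $\E_\omega\sum_j\Delta_j\le CN^{4/5}y^2$. So $\sum_j\Delta_j\le N^{4/5}y^{3/2}$ outside a set of vanishing measure.

Since the increments are bounded, there is a good sequence $\omega(n)$ at which $\varphi_{n+1}-\varphi_n$ exceeds its $\omega$-average by at most $o(1)$. By telescoping, along some subsequence these increments converge to a limit
\[
\mathcal I\le N^0\liminf N^{-1}\E\ln Z^\kappa .
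\]
Pass to a further subsequence and apply Sec.~\ref{B2}. The array $(R,Q)$ converges to one described by paths $(p,q)$. The observables $\bar\s_s$, $Q_a(\s,\s)$ and $\mathcal D$ converge to constants $m_s^*$, $q_a^*$ and $\mathcal D^*$. From now on, $y_s=-\kappa(m_s^*-m_s)$.

By (T2) and \eqref{rec} with a linear $\phi$, identity \eqref{null} gives $\mathcal D^*=-\frac12\sum_aN_a^0[q_a^*-(q_a,p_a)]$. By (T2) and (T1), each factor $2\cosh$ in \eqref{cav} contributes $\ell(q_a,y_s)+q_a^*/2$, and each new pattern contributes $V_v(p)$. The $q_a^*$ cancel, and
\begin{equation}\label{val}
\frac{\mathcal I}{N^0}=\sum_a\alpha_a\Big\{\sum_sw_s\Big[\ell(q_a,y_s)-y_sm_s^*-\frac\kappa2(m_s^*-m_s)^2\Big]+\frac12(q_a,p_a)\Big\}+\lambda V_v(p),
\end{equation}
where the inner sum is over the labels of species $a$.

We take the same limit in \eqref{sym}. To compute a mean involving the new site $i$, first tilt the cascade by all the other factors in \eqref{cav}. By (T1) and (T2), this has no effect. We obtain
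\[
m_s^*=\partial_y\ell(q_a,y_s),\qquad\int_0^1\Big(\sum_sw_s\chi_{q_a,y_s}-p_a\Big)\phi(p,q)\,dt=0
\]
for every polynomial $\phi$. The bracket is a Borel function of $(p(t),q(t))$, so it vanishes a.e.

Thus \eqref{dual} applies to the type $\rho^*$ with weights $w_s$ and values $m_s^*$. By \eqref{val} and \eqref{soft},
\[
\liminf\frac1N\E\ln Z_v(\Sigma_N)\ge\sum_a\alpha_a\cS_{\rho_a^*}(p_a)+\lambda V_v(p)-C\kappa^{-1/3}\ge\cF_v(\rho^*)-C\kappa^{-1/3}.
\]
As $\kappa\to\infty$, \eqref{soft} gives $m^*\to m$. Lower semicontinuity completes the lower bound.

\subsection{From smooth potentials to $u_L$}\label{B5}
Suppose that $-b(1+|z|^2)\le v(z)\le b$. Let $\langle\cdot\rangle'$ be a random measure and $X$ a field such that $\Theta=\langle e^{|X|^2/4}\rangle'$ has mean at most $2^{\nu/2}$. This holds in \eqref{Vv}. It also holds for one Boolean pattern, under the Gibbs measure of the other patterns.

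Let $\langle\cdot\rangle$ be the measure tilted by $e^{v(X)}$. By Jensen's inequality,
\[
\langle e^{|X|^2/4}\rangle\le e^{2b}\,\Theta\,e^{b\langle|X|^2\rangle'}\le e^{2b}\Theta^{1+4b}.
\]
The function $(1+\ln t)^2$ is concave on $[1,\infty)$. Two more uses of Jensen's inequality therefore give $\E\langle|X|^4\rangle\le C_b$.

Interpolating linearly between two such potentials $v$ and $v'$, we get, uniformly in $N$ and $p$,
\[
\frac1N\big|\E\ln Z_v(\Sigma_N)-\E\ln Z_{v'}(\Sigma_N)\big|+|V_v(p)-V_{v'}(p)|\le C_b\sup_z\frac{|v(z)-v'(z)|}{1+|z|^4}.
\]
By cutting off and mollifying, $u_L$ is a limit in this norm of functions in $C_c^\infty$ with a common $b$. This proves the lemma. It also shows that $V_{u_L}$ is continuous on $\cP$ and, by \eqref{mono}, non-increasing in $p$.\qed

\section{Proof of Lemma~\ref{limit}}\label{appC}

If $\lambda=0$, the infimum defining $\cF_{u_L}$ is attained at $p=0$ and equals $\cF(\rho)$. Let $\lambda>0$.

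By monotone convergence, $V_{u_L}$ increases to $V_u\in(-\infty,\infty]$, which is non-increasing in $p$. The minima of increasing lower semicontinuous functions on a compact set converge to the minimum of their limit. Hence $\cF_{u_L}\uparrow\cF_u$, and it remains to show that $\cF_u=\cF$.

\emph{Computation of $V_u$.} If $d$ is admissible, then
\[
\E e^{u(y+\sqrt dZ)}=\exp\Big[\frac12\Lambda(d)+\frac12y\cdot B(I-DB)^{-1}y\Big].
\]
Otherwise the left side is infinite for every $y$.

Let $p$ be a step path. Put $p^{k+1}=\one$ and $d^j=\sum_{i>j}\zeta_i(p^i-p^{i-1})$. Then $d^0=d$ and $d^{k+1}=0$, and $d-e(t)=d^j$ on $[\zeta_j,\zeta_{j+1})$. The recursion \eqref{rec} extends to $u$ by monotone convergence. By the last display, applied at the point $\sqrt{\zeta_j}\,y$, the operator $\cT_{\zeta_j,p^j-p^{j-1}}$ sends the quadratic form associated with $d^j$ to the one associated with $d^{j-1}$, plus the constant $[\Lambda(d^{j-1})-\Lambda(d^j)]/(2\zeta_j)$.

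So $V_u(p)=\infty$ if $p$ is not admissible. If it is admissible, then
\begin{align*}
2V_u(p)&=\nabla\Lambda(d)\cdot p^0+\sum_{j=1}^{k+1}\frac{\Lambda(d^{j-1})-\Lambda(d^j)}{\zeta_j}\\
&=\nabla\Lambda(d)\cdot p^0+\Lambda(d)-\int_0^1\frac{\Lambda(d-e(t))-\Lambda(d)}{t^2}\,dt .
\end{align*}
Since $\int_0^1e(t)t^{-2}dt=\one-d-p^0$, this equals $2V(p)$.

A general $p$ lies between two sequences of step paths that converge to it uniformly. By dominated convergence, \eqref{V} is continuous along these sequences when $p$ is admissible. By monotonicity, $V_u(p)=V(p)$ for every admissible $p$. Likewise, $V_u(p)=\infty$ whenever $D^{1/2}BD^{1/2}$ has an eigenvalue larger than one.

\emph{The borderline paths.} We first show that, for a scalar path $p\le1$,
\begin{equation}\label{Sbound}
\cS_\rho(p)\le\frac{\ln2}\tau\qquad\text{if }\ \tau:=1-\int_0^1p>0 .
\end{equation}
Let $\phi_\tau(y)=\tau^{-1}\ln2\cosh(\tau y)\ge\ln2\cosh y$. Then
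\[
\cT_{\zeta,v}\phi_\tau\le\phi_\tau+\tfrac12\max(\zeta,\tau)v .
\]
This follows from H\"older's inequality if $\zeta\le\tau$, and from Minkowski's inequality in $L^{\zeta/\tau}$ if $\zeta\ge\tau$. By \eqref{rec}, $\ell_m(q)\le\ell(q,0)\le\tau^{-1}\ln2-\frac12\int_\tau^1q$. Since $q$ is non-decreasing, $(q,p)\le\int_\tau^1q$. This gives \eqref{Sbound}.

Now let $p\in\cP$ give a finite value in the infimum defining $\cF_u$. Then $D^{1/2}BD^{1/2}\le I$. For $0<\delta<\frac12$, the path $p^\delta=p+\delta(\one-p)$ is admissible, and $V(p^\delta)\le V_u(p)$.

If $p_a\equiv1$, then $p_a^\delta=p_a$. Otherwise, by convexity of $\cS_{\rho_a}$,
\[
\cS_{\rho_a}(p_a^\delta)\le(1-2\delta)\cS_{\rho_a}(p_a)+2\delta\,\cS_{\rho_a}\Big(\frac{1+p_a}2\Big),
\]
and the last entropy is finite by \eqref{Sbound}. Letting $\delta\to0$ shows that admissible paths suffice. Hence $\cF_u=\cF$.\qed

\end{document}
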